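\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\hh}{\widehat h}
\newcommand{\hr}{\widehat\rho}

\title{A Short Proof for Sparse Matrix Inversion\\ with Scaled Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sun and Zhang on the spectrum norm error of the scaled Lasso estimator of a sparse precision matrix. The theorem is proved in its general form, under capped $\ell_1$ sparsity and partial invertibility. One application of Markov's inequality bounds the empirical loss from below on a lattice centered at the true parameter, and random rounding carries this bound off the lattice. Comparing it with the value of the objective at the true parameter controls the coefficients and the noise level together. No restricted eigenvalue of the sample Gram matrix is needed, and neither are the Karush-Kuhn-Tucker conditions or a preliminary bound on the estimated noise level. The same argument covers smaller penalty levels without isoperimetry or upper sparse eigenvalues.
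\end{abstract}

\section{Introduction}

Let $X$ be an $n\times p$ matrix, $p\ge2$, with independent $N(0,\Sigma^*)$ rows, where $\Sigma^*$ is positive definite. Put $D=\diag\Sigma^*$ and $R^*=D^{-1/2}\Sigma^*D^{-1/2}$. The problem is to estimate the precision matrix $\Theta^*=(\Sigma^*)^{-1}$ and the inverse correlation matrix $\Omega^*=(R^*)^{-1}$ when $p$ may exceed $n$. The simplest measure of their sparsity is the degree $d=\max_j\#\{k:\Theta^*_{kj}\ne0\}$.

Meinshausen and B\"uhlmann \cite{MB} approached such problems by regressing each variable on the others. With column estimators of Dantzig type, Yuan \cite{Yuan} and Cai, Liu and Luo \cite{CLL} reached the rate $d\sqrt{(\log p)/n}$ in the spectrum norm when the $\ell_1$ operator norm of $\Theta^*$ is bounded. Sun and Zhang \cite{SZ} estimated the columns by the scaled Lasso \cite{SZ12} and showed that a bounded spectrum norm is enough. Their main theorem is Theorem \ref{th2} below, and its simple version is the following.

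\begin{theorem}\label{th1}
Let $\hT$ and $\hO$ be the estimators (\ref{slasso})--(\ref{sym}) with $\lam_0=A\sqrt{4(\log p)/n}$, $A>1$. If $\|\Omega^*\|_2=O(1)$ and $d^2(\log p)/n\to0$, then
\[
\|\hO-\Omega^*\|_2=O_P(1)\,d\sqrt{(\log p)/n}.
\]
If also $\max_j\Theta^*_{jj}=O(1)$, the same rate holds for $\|\hT-\Theta^*\|_2$.
\end{theorem}

The analysis of each regression in \cite{SZ} has four stages. The correlations between noise and design are bounded. A restricted eigenvalue condition is transferred from the population to the sample. An oracle inequality for the Lasso is derived from the Karush-Kuhn-Tucker conditions. Finally, the estimated noise level is located along the Lasso path. Smaller penalty levels require, in addition, sparse $\ell_2$ norms and L\'evy's concentration inequality.

Other treatments use the equivalent square-root Lasso \cite{BCW}. Liu and Wang \cite{LW} obtained the rate of Theorem \ref{th1} in this way for matrices of bounded condition number. Van de Geer and Stucky \cite{GS} gave a compact regression theory that starts from a preliminary bound on the noise estimate, and Derumigny \cite{Der} treated penalty levels of smaller order. These regression theories keep a bound on the noise apart from a condition on the sample design, and that condition must still be verified when the design is random.

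We replace the four stages by two lemmas. Lemma \ref{lm-prob} is a lower bound for the empirical loss on a lattice. It handles the noise and the design at once, and follows from an exact Gaussian integral and Markov's inequality. Lemma \ref{lm-det} is deterministic and turns this lower bound into the two error bounds needed for a column. The only probability bound we quote is the chi-square tail inequality.

The tools have earlier sources. The weighted union bound for likelihood ratios is due to Barron and Cover \cite{BC}. It was combined with random rounding, a form of Maurey's method \cite{Pis}, to study $\ell_1$ penalties in \cite{BHLL,CB}. The work closest to ours in technique is that of Kawakita and Takeuchi \cite{KT}, who used this combination to bound the R\'enyi risk of the Lasso with Gaussian random design. In \cite{BHLL,CB,KT} the lattice is centered at the origin, and its cost is proportional to the $\ell_1$ norm of the parameter. We center it at the true parameter. The cost is then proportional to the $\ell_1$ norm of the \emph{error}, and the penalty absorbs it. Maurey's method was applied to restricted eigenvalues in \cite{Oli}. A joint bound for noise and design was derived from the Gaussian minimax theorem in \cite{ZKSS}. Localization by convexity is standard \cite{RBLZ,BG}, and the passage from columns to matrices follows \cite{SZ}.

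Section 2 defines the estimator and expresses its error in terms of $p$ regressions. Section 3 states the general results, and Section 4 states the two lemmas. Section 5 contains some remarks. The proofs are in Section 6.

For a matrix $B$, we write $B_{*,j}$ for its $j$-th column, $\|B\|_1=\max_j\|B_{*,j}\|_1$ for its $\ell_1$ operator norm and $\|B\|_2$ for its spectrum norm. The subscript $-j$ deletes the index $j$, and $h_S$ is the restriction of a vector $h$ to $S$. For $y\in\R^n$ we put $\|y\|_n=\|y\|_2/\sqrt n$. The standard normal distribution function is $\Phi$.

\section{Matrix inversion by scaled Lasso}

Let $\overline\Sigma=X^TX/n$ and $\widehat D=\diag\overline\Sigma$. For each $j$, the method of \cite{SZ} computes
\begin{equation}\label{slasso}
\{\widehat\beta_{*,j},\widehat\sigma_j\}=\argmin_{b,\ \sigma>0}\Big\{\frac{b^T\overline\Sigma b}{2\sigma}+\frac\sigma2+\lam_0\sum_{k}\overline\Sigma_{kk}^{1/2}|b_k|:\ b_j=-1\Big\}.
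\end{equation}
It then forms
\begin{equation}\label{tilde}
\tT_{*,j}=-\widehat\beta_{*,j}/\widehat\sigma_j^2,\qquad \tO=\widehat D^{1/2}\tT\widehat D^{1/2},
\end{equation}
and symmetrizes:
\begin{equation}\label{sym}
\hT=\argmin_{B=B^T}\|B-\tT\|_1,\qquad \hO=\argmin_{B=B^T}\|B-\tO\|_1 .
\end{equation}
Our bounds hold for every choice of minimizers. Since $\Theta^*$ is a candidate in (\ref{sym}), and $\|B\|_2\le\|B\|_1$ for symmetric $B$,
\begin{equation}\label{factor2}
\|\hT-\Theta^*\|_2\le\|\hT-\Theta^*\|_1\le2\max_j\|\tT_{*,j}-\Theta^*_{*,j}\|_1,
\end{equation}
and likewise for $\hO$. It therefore suffices to study single columns.

Let $U=XD^{-1/2}$, $w_k=\|U_{*,k}\|_n$ and $\|h\|_w=\sum_kw_k|h_k|$. Fix $j$ and set
\[
\xi=U\Omega^*_{*,j}/(\Omega^*_{jj})^{1/2},\qquad Z=U_{*,-j},\qquad \gamma=\Omega^*_{-j,j}/(\Omega^*_{jj})^{1/2}.
\]
Because $R^*\Omega^*=I$, the vector $\xi$ is $N(0,I_n)$ and is independent of $Z$. In (\ref{slasso}), substitute
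\[
b=-(\Theta^*_{jj}D)^{-1/2}\big\{\Omega^*_{*,j}/(\Omega^*_{jj})^{1/2}+h\big\},\qquad h_j=0,
\]
and identify $h$ with a vector in $\R^{p-1}$. Minimizing over $\sigma$ turns the first two terms into $\|Xb\|_n$. Up to a positive factor and an additive constant, the objective becomes
\begin{equation}\label{F}
F(h)=\|\xi+Zh\|_n+\lam_0\|\gamma+h\|_w .
\end{equation}
Let $\hh$ minimize $F$, and put $\rho_j=\|\xi\|_n$ and $\hr_j=\|\xi+Z\hh\|_n$. On the events used below, $\hr_j>0$ for every minimizer. The solutions of (\ref{slasso}) then correspond exactly to the minimizers of $F$, with $\widehat\sigma_j^2=\hr_j^{\,2}/\Theta^*_{jj}$. Substituting in (\ref{tilde}) gives
\begin{equation}\label{ident}
\tT_{*,j}=\frac{\Theta^*_{*,j}+(\Theta^*_{jj})^{1/2}D^{-1/2}\hh}{\hr_j^{\,2}},\qquad
\tO_{kj}=\frac{w_jw_k\{\Omega^*_{kj}+(\Omega^*_{jj})^{1/2}\hh_k\}}{\hr_j^{\,2}} .
\end{equation}
So we only have to bound $\|\hh\|_1$ and $|\hr_j^{\,2}-\rho_j^2|$. The variables $nw_k^2$ and $n\rho_j^2$ are $\chi^2_n$.

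\section{Theoretical properties}

We assume that for each $j$ there are a set $S_j\subseteq\{1,\dots,p\}\setminus\{j\}$ and a number $s_j$ with
\begin{equation}\label{sparse}
|S_j|+\sum_{k\notin S_j,\,k\ne j}\frac{|\Omega^*_{kj}|}{(\Omega^*_{jj})^{1/2}\lam_0}\le s_j ,
\end{equation}
and that, for a constant $c_*\in(0,1]$,
\begin{equation}\label{invert}
u^TR^*_{-j,-j}u\ge c_*\|u_{S_j}\|_2^2\quad\text{for all }u\text{ and }j.
\end{equation}
The capped $\ell_1$ condition of \cite{SZ} has a threshold level no larger than $\lam_0$ in the denominator. Their partial invertibility condition has a set $B_j\supseteq S_j$ in place of $S_j$. Hence their conditions imply (\ref{sparse}) and (\ref{invert}). Define
\[
K_j=\Big(\Theta^*_{jj}\max_{k\ne j}D_{kk}^{-1}\Big)^{1/2},\qquad
\tau_n=\inf\Big\{\tau>0:\sum_j\exp\big(-n\tau^2/\|\Theta^*_{*,j}\|_1^2\big)\le1/e\Big\}.
\]

\begin{theorem}\label{th2}
Let $\lam_0=A\sqrt{4(\log p)/n}$ with $A>1$, and assume (\ref{sparse}) and (\ref{invert}). There are positive constants $c_0$ and $C$ depending only on $c_*$, and $C'$ depending only on $\{c_*,A\}$, for which the following holds whenever $\max_j(1+s_j)\lam_0\le c_0$.

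(i) With probability at least $1-5/p$,
\begin{align}
\|\hT-\Theta^*\|_2\le\|\hT-\Theta^*\|_1&\le C\Big(\max_jK_js_j\lam_0+\|\Theta^*\|_1\lam_0\Big),\label{bT}\\
\|\hO-\Omega^*\|_2\le\|\hO-\Omega^*\|_1&\le C\Big(\max_j(\Omega^*_{jj})^{1/2}s_j\lam_0+\|\Omega^*\|_1\lam_0\Big).\label{bO}
\end{align}

(ii) For each $v\ge1$, with probability at least $1-5/p-2p^{2-2A}-2e^{-v}$,
\begin{equation}\label{bref}
\|\hT-\Theta^*\|_1\le C'\Big(\max_jK_js_j\lam_0+\max_j\|\Theta^*_{*,j}\|_1s_j\lam_0^2+\sqrt v\,\tau_n\Big).
\end{equation}
\end{theorem}

This is Theorem 2 of \cite{SZ}, with its ``large probability'' made explicit. The term $\tau_n$ is obtained there as an $O_P$ bound, which the factor $\sqrt v$ quantifies.

Sun and Zhang also extend their theorem to smaller penalty levels. In our approach this only requires a different choice of parameters.

\begin{theorem}\label{th3}
Let $0<k_0<p/2$, $L=\Phi^{-1}(1-k_0/p)$ and $\lam_0\ge AL/\sqrt n$ with $A>1$. Assume (\ref{sparse}) and (\ref{invert}), put $s_0=\min(p,s_1,\dots,s_p)$, and suppose that for some $A_2>0$ and $0<\delta<1$,
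\begin{equation}\label{small}
k_0\le A_2s_0(L^4+2L^2),\qquad \log(p/\delta)\le A_2s_0L^2 .
\end{equation}
There are positive constants $c_0,C,C'$ depending only on $\{c_*,A,A_2\}$ for which the following holds whenever $\max_j(1+s_j)\lam_0\le c_0$. With probability at least $1-5\delta$, (\ref{bT}) and (\ref{bO}) hold with $\lam_0+\sqrt{\log(p/\delta)/n}$ in place of $\lam_0$ in their last terms. For each $v\ge1$, (\ref{bref}) holds with probability at least $1-5\delta-2e^{-v}$.
\end{theorem}

The hypothesis of Theorem 3 of \cite{SZ} provides integers $1\le m_j\le\min(p,C_0s_j)$ with $4k_0\le A_1^2m_j(L^4+2L^2)$ and $\{\Phi^{-1}(1-\epsilon/p)\}^2\le A_1^2m_jL^2$. For $\epsilon<1/6$, the only case in which their probability bound is positive, this gives (\ref{small}) with $\delta=\epsilon$. We do not need their upper sparse eigenvalue condition, their restriction $A_1<A-1$ or their sets $B_j$.

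On two points Theorem \ref{th3} claims less than the printed statement of that extension. Our $c_0$ depends on $A$ and $A_2$, and we keep the chi-square fluctuation $\sqrt{\log(p/\delta)/n}$, which is $O(\lam_0)$ when $\log(p/\delta)=O(n\lam_0^2)$. Corresponding restrictions enter the proof in \cite{SZ} through the hypotheses of their Lemma 1 and Proposition 1. Neither point concerns Theorems \ref{th1} and \ref{th2}.

All three theorems are derived from one bound, valid at any penalty level. For $a>1$ and $0<\delta<1$, set
\begin{equation}\label{const}
\theta=\frac{1-1/a}{4},\qquad M=\frac{5}{\theta^2c_*},\qquad
\nu=\frac1{n\lam_0^2}\Big\{\frac{2p}{e^{n\lam_0^2/(2a^2)}-1}+\log\frac p\delta\Big\},
\end{equation}
and let $t_j=s_j+\nu$ and $\mu=\sqrt{8\log(p/\delta)/n}$. Note that $\mu^2\le8\nu\lam_0^2$.

\begin{proposition}\label{prop}
Assume (\ref{sparse}), (\ref{invert}) and $4M^2\max_jt_j\lam_0^2\le1$. With probability at least $1-5\delta$, we have $\max_j|\rho_j^2-1|\le\mu$ and
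\begin{align*}
\|\hT-\Theta^*\|_1&\le24M\max_j\Big\{K_jt_j\lam_0+\|\Theta^*_{*,j}\|_1\big(t_j\lam_0^2+|\rho_j^2-1|\big)\Big\},\\
\|\hO-\Omega^*\|_1&\le24M\max_j\Big\{(\Omega^*_{jj})^{1/2}t_j\lam_0+\|\Omega^*_{*,j}\|_1\big(t_j\lam_0^2+\mu\big)\Big\}.
\end{align*}
\end{proposition}

\section{Linear regression with random design}

We now fix one column and study the function $F$ in (\ref{F}). Write $\Gamma=R^*_{-j,-j}$, $S=S_j$, $\rho=\rho_j$ and $\lam=\lam_0$, and let
\[
Q(h)=\|\xi+Zh\|_n^2-\|\xi\|_n^2
\]
be the excess empirical loss. Everything rests on the inequality
\begin{equation}\label{lattice}
(1-\theta)Q(g)\ \ge\ \log\big\{1+\theta(1-\theta)g^T\Gamma g\big\}-\eta\|g\|_1-T
\qquad\text{for all }g\in\eta\,\mathbb Z^{p-1}.
\end{equation}
Its first term supplies the population curvature. Its second term can be absorbed by the penalty when the lattice spacing $\eta$ is smaller than $\lam$.

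\subsection{Analytical bounds}

\begin{lemma}\label{lm-det}
Let $\theta$ and $M$ be as in (\ref{const}) and $\eta=\lam/a$. Assume (\ref{invert}), and let $t>0$ satisfy $|S|+\|\gamma_{S^c}\|_1/\lam\le t$ and $4M^2t\lam^2\le1$. Suppose that $\rho^2$ and all $w_k^2$ lie in $[1-\theta,1+\theta]$, and that (\ref{lattice}) holds with $T\le2t\lam^2$. Then every minimizer $\hh$ of $F$ satisfies
\[
\|\hh\|_1\le Mt\lam,\qquad |Q(\hh)|\le6Mt\lam^2 .
\]
\end{lemma}

\subsection{Probabilistic bounds}

\begin{lemma}\label{lm-prob}
Let $\theta,\epsilon\in(0,1)$ and $\eta>0$. With probability at least $1-\epsilon$, (\ref{lattice}) holds with
\[
T=\frac2n\Big\{\frac{2p}{e^{n\eta^2/2}-1}+\log\frac1\epsilon\Big\}.
\]
\end{lemma}

For $\rho^2$ and $w_k^2$ we use the standard bound
\begin{equation}\label{chi}
P\{|\chi_n^2/n-1|>x\}\le2e^{-nx^2/8},\qquad0<x\le1,
\end{equation}
which follows from Lemma 1 of \cite{LM}.

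\section{Discussion}

The confidence level enters Lemma \ref{lm-prob} only through the additive term $T$. A union bound over the $p$ columns therefore does not force a larger penalty. For instance, if $\lam_0=A\sqrt{2(\log p)/n}$ with $A>1$, the choice $a=A$, $\delta=1/p$ gives $\nu<4$. The proof of Theorem \ref{th2} (i) then goes through, with constants that also depend on $A$. That the penalty need not be tied to the confidence level is known from Gaussian concentration \cite{SZ,BLT}. Here it is a consequence of Markov's inequality.

The argument uses the normality of both the design and the noise, and we have not optimized the constants. It does not address the results of \cite{SZ} on fixed designs or on least squares estimation after selection.

\section{Proofs}

We begin with the lemmas of Section 4, on which the other proofs depend.

\paragraph{Proof of Lemma \ref{lm-det}.}
Put $r=Mt\lam$. Since $\theta<1/4$ and $c_*\le1$, we have $M\ge80$ and $\lam r\le1/(4M)\le\theta$. Take any $h$ with $\|h\|_1\le r$ and $F(h)\le F(0)$, and let $x=\|h_S\|_1$. We bound $Q(h)$ from both sides.

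For the lower bound, keep the data fixed and round the coordinates of $h$ independently. If $|h_k|=\eta(i+f)$ with $i$ an integer and $0\le f<1$, let $g_k$ have the sign of $h_k$, with modulus $\eta(i+1)$ with probability $f$ and $\eta i$ otherwise. Then
\[
Eg_k=h_k,\qquad E|g_k|=|h_k|,\qquad \Var(g_k)=\eta^2f(1-f)\le\eta|h_k| .
\]
Since $Q$ is quadratic and $(1-\theta)w_k^2\le1$,
\[
(1-\theta)EQ(g)=(1-\theta)\Big\{Q(h)+\sum_kw_k^2\Var(g_k)\Big\}\le(1-\theta)Q(h)+\eta\|h\|_1 .
\]
Let $y=\|g_S\|_1^2/t$. Then $y\le(r+t\eta)^2/t\le(M+1)^2t\lam^2\le1$, and $g^T\Gamma g\ge c_*y$ by (\ref{invert}) and $|S|\le t$. As $\log(1+z)\ge z/2$ on $[0,1]$, the logarithm in (\ref{lattice}) is at least $\theta c_*y/3$. Averaging (\ref{lattice}) over $g$ and using $Ey\ge x^2/t$, we obtain
\begin{equation}\label{lower}
(1-\theta)Q(h)\ge\frac{\theta c_*x^2}{3t}-2\eta\|h\|_1-2t\lam^2 .
\end{equation}

For the upper bound, let $\Delta=\|\gamma\|_w-\|\gamma+h\|_w$. The triangle inequality gives
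\[
|\Delta|\le\|h\|_w,\qquad \Delta\le2\|h_S\|_w+2\|\gamma_{S^c}\|_w-\|h\|_w .
\]
The condition $F(h)\le F(0)$ says that $\|\xi+Zh\|_n\le\rho+\lam\Delta$, so $Q(h)\le2\rho\lam\Delta+\lam^2\Delta^2$. Since $\rho w_k$ and $w_k^2$ lie in $[1-\theta,1+\theta]$ and $\|\gamma_{S^c}\|_1\le t\lam$,
\begin{equation}\label{upper}
(1-\theta)Q(h)\le4\lam x+4t\lam^2-2(1-\theta)^2\lam\|h\|_1+\lam^2\|h\|_1^2 .
\end{equation}

Now $\eta=(1-4\theta)\lam$, so $(1-\theta)^2\lam-\eta\ge2\theta\lam$. Also $\lam\|h\|_1\le\theta$. Thus (\ref{lower}) and (\ref{upper}) yield
\[
3\theta\lam\|h\|_1\le4\lam x-\frac{\theta c_*x^2}{3t}+6t\lam^2
\le\Big(\frac{12}{\theta c_*}+6\Big)t\lam^2<\frac{15\,t\lam^2}{\theta c_*}=3\theta\lam r .
\]
The convex set $\{h:F(h)\le F(0)\}$ therefore contains $0$ and misses the sphere $\|h\|_1=r$. Hence it lies inside that sphere, and $\|\hh\|_1<r$. Applying (\ref{lower}) and (\ref{upper}) to $\hh$ gives $(1-\theta)|Q(\hh)|\le4\lam r+4t\lam^2$, so that $|Q(\hh)|\le6Mt\lam^2$. \hfill$\square$

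\paragraph{Proof of Lemma \ref{lm-prob}.}
Fix $g$. We have $nQ(g)=2\xi^TZg+\|Zg\|_2^2$, and the entries of $Zg$ are independent $N(0,g^T\Gamma g)$ variables. Integrating first over $\xi$ and then over $Z$,
\[
Ee^{-(1-\theta)nQ(g)/2}=Ee^{-\theta(1-\theta)\|Zg\|_2^2/2}=\big\{1+\theta(1-\theta)g^T\Gamma g\big\}^{-n/2}.
\]
Consequently, the random variable
\[
W=\sum_{g\in\eta\mathbb Z^{p-1}}\exp\Big(\frac n2\Big[\log\big\{1+\theta(1-\theta)g^T\Gamma g\big\}-(1-\theta)Q(g)-\eta\|g\|_1\Big]\Big)
\]
has mean
\[
EW=\Big(\sum_{i\in\mathbb Z}e^{-n\eta^2|i|/2}\Big)^{p-1}=\Big(1+\frac2{e^{n\eta^2/2}-1}\Big)^{p-1}\le\epsilon\,e^{nT/2}.
\]
By Markov's inequality, $W\le e^{nT/2}$ with probability at least $1-\epsilon$. On this event each term of $W$ is at most $e^{nT/2}$, which is (\ref{lattice}). \hfill$\square$

\paragraph{Proof of Proposition \ref{prop}.}
We have $\mu^2\le8\nu\lam_0^2\le2/M^2$, so $\mu\le\theta<1/4$. By (\ref{chi}), the $2p$ variables $w_j^2$ and $\rho_j^2$ all lie in $[1-\mu,1+\mu]$ with probability at least $1-4\delta$. Apply Lemma \ref{lm-prob} to each column with $\eta=\lam_0/a$ and $\epsilon=\delta/p$, so that $T=2\nu\lam_0^2\le2t_j\lam_0^2$. With probability at least $1-5\delta$, Lemma \ref{lm-det} then gives, for every column $j$,
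\begin{equation}\label{col}
\|\hh\|_1\le Mt_j\lam_0,\qquad|\hr_j^{\,2}-\rho_j^2|\le6Mt_j\lam_0^2\le1/4 .
\end{equation}
In particular $\hr_j^{\,2}\ge1/2$. Since also $|w_jw_k-1|\le\mu$, the identities (\ref{ident}) imply
\begin{align}
\|\tT_{*,j}-\Theta^*_{*,j}\|_1&\le2K_j\|\hh\|_1+2\|\Theta^*_{*,j}\|_1\big(|\hr_j^{\,2}-\rho_j^2|+|\rho_j^2-1|\big),\label{colT}\\
\|\tO_{*,j}-\Omega^*_{*,j}\|_1&\le3(\Omega^*_{jj})^{1/2}\|\hh\|_1+2\|\Omega^*_{*,j}\|_1\big(|\hr_j^{\,2}-\rho_j^2|+2\mu\big).\nonumber
\end{align}
Insert (\ref{col}) and use (\ref{factor2}). \hfill$\square$

\medskip
In the next two proofs we take $a=\sqrt2$, so that $M$ depends only on $c_*$. For $\lam_0=A\sqrt{4(\log p)/n}$ we have $e^{n\lam_0^2/4}\ge p$, and hence
\begin{equation}\label{nu}
\nu\le\frac{4+\log(p/\delta)}{4\log p}.
\end{equation}
By the Cauchy-Schwarz inequality, $D_{kk}\Theta^*_{kk}=\Omega^*_{kk}\ge1$. Therefore
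\begin{equation}\label{diag}
K_j\le\max_k\Theta^*_{kk}\le\|\Theta^*\|_1,\qquad(\Omega^*_{jj})^{1/2}\le\Omega^*_{jj}\le\|\Omega^*\|_1 .
\end{equation}

\paragraph{Proof of Theorem \ref{th1}.}
Let $S_j$ be the off-diagonal support of $\Omega^*_{*,j}$ and $s_j=d-1$. Condition (\ref{invert}) holds with $1/c_*$ equal to the bound on $\|\Omega^*\|_2$. Fix $\delta$. By (\ref{nu}), $\nu=O(1)$, so $t_j=O(d)$ and $\mu=O(\lam_0)$. Since $d\lam_0\to0$, we have $t_j\lam_0^2=o(\lam_0)$, and Proposition \ref{prop} eventually applies. Positive definiteness gives $\|\Omega^*\|_1\le d\max_k\Omega^*_{kk}\le d/c_*$ and $\|\Theta^*\|_1\le d\max_k\Theta^*_{kk}$. With (\ref{diag}), the proposition bounds each error by $O(d\lam_0)$ under the respective hypothesis, with probability at least $1-5\delta$. As $\delta$ is arbitrary, the theorem follows. \hfill$\square$

\paragraph{Proof of Theorem \ref{th2}.}
(i) Take $\delta=1/p$ and $c_0=1/(3M)$. By (\ref{nu}), $\nu\le2$. Thus $\mu\le4\lam_0$, $t_j\le s_j+2$ and $t_j\lam_0^2\le2c_0\lam_0\le2c_0^2$, so Proposition \ref{prop} applies. It gives (\ref{bT}) and (\ref{bO}) with $s_j+2$ in place of $s_j$. By (\ref{diag}), the extra $2$ is absorbed in the last terms.

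(ii) We work on the same event and use (\ref{colT}). Let $x_j=\sqrt{8v}\,\tau_n/\|\Theta^*_{*,j}\|_1$. By (\ref{chi}) and $v\ge1$,
\[
\sum_jP\{x_j<|\rho_j^2-1|\le1\}\le2\sum_j\exp\big(-vn\tau_n^2/\|\Theta^*_{*,j}\|_1^2\big)\le2e^{-v}.
\]
Outside a further event of probability $2e^{-v}$, we therefore have
\begin{equation}\label{tau}
\max_j\|\Theta^*_{*,j}\|_1|\rho_j^2-1|\le\sqrt{8v}\,\tau_n .
\end{equation}
It remains to obtain (\ref{col}) with a constant multiple of $s_j$ in place of $t_j$. If $s_j\ge1$, this is immediate from $t_j\le3s_j$.

If $s_j<1$, then $S_j$ is empty and $\|\gamma\|_1\le s_j\lam_0$. For $k\ne j$, the cosine $V$ of the angle between $\xi$ and $U_{*,k}$ is distributed as $G_1/\|G\|_2$ with $G\sim N(0,I_n)$. It is symmetric, and $EV^{2m}=EG_1^{2m}/E\|G\|_2^{2m}\le EG_1^{2m}/n^m$. Hence $Ee^{zV}\le e^{z^2/(2n)}$, and $P\{|V|>\lam_0/\sqrt A\}\le2p^{-2A}$. Outside an event of probability $2p^{2-2A}$, all these cosines are at most $\lam_0/\sqrt A$ in modulus. The Cauchy-Schwarz inequality and $F(\hh)\le F(0)$ then give
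\[
\rho_j-\frac{\lam_0}{\sqrt A}\|\hh\|_w\le\frac{\xi^T(\xi+Z\hh)}{n\rho_j}\le\hr_j\le\rho_j+\lam_0\big(2\|\gamma\|_w-\|\hh\|_w\big).
\]
It follows that $\|\hh\|_w$ and $|\hr_j-\rho_j|/\lam_0$ are both at most $2\|\gamma\|_w/(1-A^{-1/2})$. Since $w_k^2$, $\rho_j^2$ and $\hr_j^{\,2}$ lie in $[1/2,3/2]$, this is the required form of (\ref{col}). Now (\ref{colT}), (\ref{tau}) and (\ref{factor2}) give (\ref{bref}). \hfill$\square$

\paragraph{Proof of Theorem \ref{th3}.}
Take $a=\sqrt A$. From $n\lam_0^2\ge A^2L^2$, $p=k_0/\Phi(-L)$ and (\ref{small}),
\[
\nu\le A_2s_0\Big\{\frac{2(L^2+2)}{\Phi(-L)(e^{AL^2/2}-1)}+1\Big\}.
\]
Since $s_0\le p$, (\ref{small}) also gives $\Phi(-L)\le A_2(L^4+2L^2)$, which bounds $L$ away from zero in terms of $A_2$. The expression in braces is continuous in $L>0$. It tends to $1$ as $L\to\infty$, because $A>1$ and $\Phi(-L)\sim e^{-L^2/2}/(L\sqrt{2\pi})$. Hence $t_j\le C_1s_j$ with $C_1$ depending only on $\{A,A_2\}$, and $t_j\lam_0^2\le C_1c_0\lam_0\le C_1c_0^2$. For small $c_0$, Proposition \ref{prop} applies and gives the first assertion. The derivation of (\ref{tau}) does not involve $\lam_0$, and combining it with the proposition gives the second. \hfill$\square$

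\end{document}
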